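# Global Self-Equalization of Soliton Energies in Nonuniform Transmission Systems with Guiding Filters

Claude

*Autonomous unpublished manuscript*

## Abstract

Guiding filters are known to stabilize the channel energies of a soliton wavelength-division multiplexing (WDM) system whose parameters are constant along the line. This paper treats lines whose losses, filter strengths, dispersion, pump level and saturation coefficients vary arbitrarily with distance, subject only to bounds over each span. For any number of channels and arbitrarily weak filters, it is proved that the line forgets the launched energies. A global convergence estimate with a sharp rate is derived. In periodic and stationary random lines, a single threshold determines the surviving channels, and a periodic line has one periodic regime that attracts all positive solutions. The main structural hypothesis is that the saturable gain has a fixed spectral shape. This hypothesis is shown to be necessary: any two non-proportional gain spectra can be alternated so that self-equalization fails.

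**Keywords:** Soliton WDM transmission systems, Guiding filters, Nonautonomous dynamical systems, Global stability, Contraction, Consensus systems.

## 1. Introduction

The channels of a WDM system share the gain of saturated amplifiers, and a channel with a small advantage in gain eventually starves the others. A guiding filter opposes this by imposing a loss that increases with the soliton energy. The resulting self-equalization was modeled and observed by Mamyshev and Mollenauer; see Refs. [1, 2]. For etalon filters and constant parameters, Shahruz [3] proved that the equilibrium point at which all channels are present is locally asymptotically stable, and left its global stability open.

For constant parameters, global convergence is within reach of methods from population dynamics, and no novelty is claimed for it here. The closest results are the polytopic Lyapunov functions of Grognard, Mazenc and Rapaport [4], the chemostat theorem of Lobry and Mazenc [5], and the convex Lyapunov function of Champagnat, Jabin and Raoul [6]. A Lyapunov function for a related soliton model with Raman crosstalk is given in Ref. [7]. These arguments rely on an equilibrium point or on a potential that does not depend on distance.

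A real line has neither. Its amplifiers and filters sit at separate locations, and its spans differ from one another. The usual criteria for global attractivity among $n$ competitors with varying coefficients, such as those in Refs. [8-10], require self-limitation to dominate mutual competition, pointwise or on average. Here that would require the filters to be strong compared with the saturation caused by all the other channels together.

This paper removes both the constancy of the parameters and the dominance condition. The main results are as follows.

* On every admissible line, the flow is nonexpansive in an explicit metric, with a sharp contraction estimate (Theorem 4.3).
* With etalon filters, the difference of any two positive solutions is integrable and tends to zero, even if channels die out or fade and recover. With any other admissible filter it tends to zero in the mean (Theorem 4.5).
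* On periodic and stationary random lines, the surviving channels are characterized by a threshold, and convergence is exponential unless a channel lies exactly at that threshold (Theorems 4.1, 4.6 and 4.7).
* Limited variations in the shape of the gain spectrum are tolerated, but no variation can be tolerated unconditionally (Theorems 5.1 and 5.2).

To the author's knowledge, these results are also new for the corresponding competition models. They rest on the observation that cumulative gains and losses of two solutions obey a consensus system on a star graph. Passing to cumulative variables resembles the use of reaction coordinates in Ref. [11]. Ideas taken from the theories of consensus and of queues are credited where they are used.

Section 2 presents the models and the consensus system. Section 3 briefly treats lines without filters, and Section 4 treats lines with filters. Section 5 concerns gain spectra of varying shape.

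## 2. Mathematical Models

Let $W_i(z)$ be the soliton energy in channel $i=1,\ldots,n$ at distance $z$. The model of Refs. [1-3] is

$$\frac{dW_i}{dz}=W_i\left(\frac{g_i}{1+C\sum_jW_j}-l_i-\frac{s_i}{D_i}W_i\right), \tag{2.1}$$

where the gain rates $g_i$, loss rates $l_i$, filter strengths $s_i$, dispersions $D_i$ and saturation coefficient $C$ are positive constants. The model studied here is

$$\frac{dW_i}{dz}=W_i\big(g_i\,\varphi(z,W)-l_i(z)-k_i(z)f_i(W_i)\big),\qquad \varphi(z,W)=\frac{\gamma(z)}{1+\sum_jC_j(z)W_j}. \tag{2.2}$$

The constants $g_i>0$ give the shape of the saturable gain spectrum, and $G:=\max_i g_i$. The function $\gamma$ is the pump level, $C_j$ accounts for the saturation power and the traffic in channel $j$, and $k_i$ accounts for filter strength and dispersion. Ripple that does not saturate, such as an error of a gain-flattening element, is part of $l_i$. Etalon filters have $f_i(v)=v$, and Gaussian filters have $f_i(v)=v^2$.

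Distance is measured in spans, and $J_m:=[m,m+1]$.

**Assumption 2.1:** Each $f_i$ is continuously differentiable on $[0,\infty)$, with $f_i(0)=0$, $f_i'(v)>0$ for $v>0$, and $f_i(v)\to\infty$ as $v\to\infty$. The functions $\gamma,l_i,k_i,C_i$ are measurable and non-negative. There are constants $B,\kappa>0$ such that $C_i\le B$ and, for every span,

$$\int_{J_m}\gamma\le B,\qquad \int_{J_m}l_i\le B,\qquad \int_{J_m}k_i\le B,\qquad \int_{J_m}\min_i k_i\ge\kappa. \tag{2.3}$$

□

This assumption is in force for system (2.2) except in Section 3. The constant $\kappa$ may be arbitrarily small. Since (2.3) involves only integrals, amplifiers and filters may occupy disjoint and arbitrarily short parts of a span. Solutions are absolutely continuous and satisfy (2.2) almost everywhere. A solution is called positive if all its coordinates are positive.

**Fact 2.2:** For every sufficiently large $M$ there are constants $M'$ and $b$ with the following property. If $0<W_i(m_0)\le M$ for all $i$ at an integer $m_0$, then the solution exists and is positive for all $z\ge m_0$. It satisfies $W_i(m)\le M$ at all integers $m\ge m_0$ and $W_i(z)\le M'$ at all $z\ge m_0$. Moreover, $\ln W_i$ varies by at most $b$ on each span.

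**Proof:** Choose $R$ such that $\kappa f_i(R)\ge GB$ for all $i$, and let $M\ge Re^{GB}$. Within a span, $\ln W_i$ increases by at most $GB$. If $W_i(m+1)>M$, then $W_i>R$ throughout $J_m$, and hence

$$\ln W_i(m+1)-\ln W_i(m)\le GB-\kappa f_i(R)\le0.$$

Thus $W_i(m)\le M$ implies $W_i(m+1)\le M$. Take $M'=Me^{GB}$ and $b=GB+B+B\max_if_i(M')$. These bounds on $\ln W_i$ also give positivity and global existence. □

Below, $M$ is always large enough to bound the initial values of the solutions under discussion.

**Definition 2.3:** For $y\in\mathbb R^n$, put $y_0:=0$ and define the norm

$$\|y\|:=\max_{0\le i,j\le n}(y_i-y_j)=\max_i y_i^++\max_i y_i^-,$$

where $y_i^\pm=\max(\pm y_i,0)$. The distance between positive vectors $W$ and $U$ is

$$\rho(W,U):=\|y\|,\qquad y_i=\frac1{g_i}\ln\frac{W_i}{U_i}. \tag{2.4}$$

□

The next lemma is the basis of all that follows.

**Lemma 2.4:** Let $W$ and $U$ be positive solutions of (2.2), and let $y$ be given by (2.4). Put $\xi_i=W_i^{\,t}U_i^{1-t}$ and

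$$L_i=\int_0^1\xi_i\,dt,\qquad d_i=k_i\int_0^1\xi_if_i'(\xi_i)\,dt,\qquad w_i=\frac{\gamma\,C_i\,g_iL_i}{(1+\sum_jC_jW_j)(1+\sum_jC_jU_j)}. \tag{2.5}$$

Then $d_i,w_i\ge0$ and

$$y_i'=-d_iy_i-\sum_jw_jy_j. \tag{2.6}$$

Furthermore, for $z\ge z_0$,

$$-\max_iy_i^-(z_0)\le\int_{z_0}^z\big(\varphi(\cdot,U)-\varphi(\cdot,W)\big)\le\max_iy_i^+(z_0). \tag{2.7}$$

**Proof:** Since $\partial\xi_i/\partial t=g_iy_i\xi_i$,

$$W_i-U_i=g_iL_iy_i,\qquad k_i\big(f_i(W_i)-f_i(U_i)\big)=g_id_iy_i. \tag{2.8}$$

The first identity gives $\varphi(z,U)-\varphi(z,W)=\sum_jw_jy_j$. Subtracting the equations for $g_i^{-1}\ln W_i$ and $g_i^{-1}\ln U_i$ now gives (2.6).

Next, set $x_0(z)=\int_{z_0}^z\sum_jw_jy_j$ and $x_i=x_0+y_i$. Then (2.6) becomes

$$x_0'=\sum_jw_j(x_j-x_0),\qquad x_i'=d_i(x_0-x_i),\quad i=1,\ldots,n. \tag{2.9}$$

The matrix of this linear system has non-negative off-diagonal entries and zero row sums, so its transition matrices are stochastic. Hence $x_0(z)$ is a convex combination of $0,y_1(z_0),\ldots,y_n(z_0)$, which is (2.7). □

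System (2.9) is a consensus system on a star graph, with the amplifier at the center and the channels at the leaves.

## 3. Transmission Without Guiding Filters

When all $k_i$ vanish, Volterra's classical exclusion argument applies regardless of how the other coefficients vary.

**Fact 3.1:** Let $k_i\equiv0$ for all $i$.

(i) For any two positive solutions, every difference $y_i-y_j$ with $1\le i,j\le n$ is independent of $z$.

(ii) Suppose that $l_i$ and $l_j$ have mean values $\bar l_i$ and $\bar l_j$ with $\bar l_i/g_i>\bar l_j/g_j$. If $W_j$ is bounded, then $W_i\to0$ exponentially.

**Proof:** Both statements follow by integrating

$$\frac{d}{dz}\left(\frac{\ln W_i}{g_i}-\frac{\ln W_j}{g_j}\right)=\frac{l_j(z)}{g_j}-\frac{l_i(z)}{g_i}.$$

□

An unfiltered line therefore retains any imbalance present at launch, and it suppresses the weaker channels. The next section shows how filters change both properties.

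## 4. Transmission With Guiding Filters

The channels that survive are identified first. Stability is studied afterward.

### 4.1. Surviving Channels

A line is called *stationary* if its coefficients $(\gamma,l_i,k_i,C_i)$ are defined for all real $z$, form a random process that is stationary and ergodic under the shift $z\mapsto z+1$, and satisfy Assumption 2.1 with nonrandom constants. Independent, identically distributed spans are an example. A *periodic* line, with period one, is the special case without randomness. Put $\bar l_i=\mathbb E\int_0^1l_i$.

**Theorem 4.1:** For a stationary line there is a nonrandom number $\lambda\ge0$ with the following properties. Let

$$r_i=g_i\lambda-\bar l_i,\qquad I=\{i:r_i>0\}.$$

Almost surely, every positive solution satisfies (i)-(iii).

(i) As $m\to\infty$,

$$\frac1m\int_0^m\varphi(\cdot,W)\to\lambda,\qquad \frac1m\int_0^mk_if_i(W_i)\to r_i^+,\qquad \frac{\ln W_i(m)}m\to\min(r_i,0). \tag{4.1}$$

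(ii) For every $q<1$ there are $\varepsilon>0$ and a set of integers of density at least $q$ on which $W_i(m)\ge\varepsilon$ for all $i\in I$.

(iii) If the line is periodic, then $\inf_{z\ge0}W_i(z)>0$ for $i\in I$, and $W_i(z)\to0$ for $i\notin I$.

**Proof:** Fix a large integer $M$. For integers $m\le m'$, let $a(m,m')$ be the integral of $\varphi$ over $[m,m']$ along the solution that starts from $(M,\ldots,M)$ at $m$. By (2.7), every positive solution with $W_i(m)\le M$ for all $i$ satisfies

$$\int_m^{m'}\varphi(\cdot,W)\ge a(m,m'). \tag{4.2}$$

Together with Fact 2.2, this gives $a(m,m'')\ge a(m,m')+a(m',m'')$ for $m\le m'\le m''$. Also, $0\le a(m,m')\le B(m'-m)$. Kingman's theorem [12], applied to the shift and to its inverse, yields almost surely

$$\lim_{m\to\infty}\frac{a(0,m)}m=\lim_{m\to\infty}\frac{a(-m,0)}m=\lambda:=\sup_{m\ge1}\frac{\mathbb E\,a(0,m)}m. \tag{4.3}$$

By (2.7), $\int_0^m\varphi(\cdot,W)-a(0,m)$ is bounded for every positive solution. This proves the first limit in (4.1) and shows that $\lambda$ does not depend on $M$.

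Put $F_i(m)=\int_0^mk_if_i(W_i)$. Integration of (2.2) and Birkhoff's ergodic theorem give

$$\ln W_i(m)=r_im-F_i(m)+o(m). \tag{4.4}$$

Since $W_i$ is bounded and $F_i\ge0$, it follows that $\liminf F_i(m)/m\ge r_i^+$.

Given $\varepsilon>0$, let $m'$ be the last integer in $[0,m]$ at which $W_i\ge\varepsilon$, with $m'=0$ if there is none. By Fact 2.2,

$$W_i(m')\ge\min(\varepsilon,W_i(0)),\qquad F_i(m)-F_i(m')\le Bf_i(\varepsilon e^b)(m-m'). \tag{4.5}$$

The first inequality and (4.4) give $F_i(m')\le r_i^+m+o(m)$. The second then gives $\limsup F_i(m)/m\le r_i^++Bf_i(\varepsilon e^b)$. Letting $\varepsilon\to0$ and using (4.4) completes the proof of (i).

For (ii), choose $\varepsilon$ such that $Bf_i(\varepsilon e^b)\le r_i/2$ for all $i\in I$. Integrate (2.2) over $[m',m]$ and use (4.2) and (4.5). The result is

$$\ln W_i(m)\ge\ln\min(\varepsilon,W_i(0))-Y_i(m), \tag{4.6}$$

where

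$$Y_i(m)=\sup_{j\ge0}\left[\int_{m-j}^ml_i+\frac{r_ij}2-g_i\,a(m-j,m)\right].$$

By (4.3), the bracket divided by $j$ tends to $-r_i/2$. Thus $Y_i(m)$ is an almost surely finite stationary sequence. By Birkhoff's theorem, the set $\{m:\max_{i\in I}Y_i(m)\le K\}$ has a density, which tends to one as $K\to\infty$. This proves (ii).

In a periodic line $Y_i$ is constant, so (4.6) and Fact 2.2 prove the first part of (iii). In this case (4.3) also gives $a(0,m)\le\lambda m$. Hence, for $i\notin I$,

$$\ln W_i(m)\le\text{const}-F_i(m).$$

If $F_i(m)\to\infty$, then $W_i\to0$. Otherwise $\sum_m\kappa f_i(e^{-b}W_i(m))<\infty$, and again $W_i\to0$. □

**Remarks: 1)** The channels are ranked by $g_i/\bar l_i$, exactly as they are without filters. The filters, the pump and the traffic influence which channels survive only through the single number $\lambda$.

**2)** The use of superadditivity and of the backward supremum $Y_i$ follows techniques of queueing theory [13, 14]. □

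### 4.2. Stability of Solutions

The first three results of this subsection need neither stationarity nor survival. The norm $\|y\|$ is the diameter of the state of (2.9), a standard Lyapunov function for consensus systems.

**Lemma 4.2:** Let $d_i,w_i$ be non-negative and locally integrable. Every solution of (2.6) satisfies, almost everywhere,

$$\frac{d}{dz}\|y\|\le-\big(\min_id_i\big)\|y\|. \tag{4.7}$$

**Proof:** The function $\|y\|$ is absolutely continuous. Consider a point where it is differentiable and (2.6) holds. If $\|y\|=y_i-y_j$ there, then the non-negative function $\|y\|-(y_i-y_j)$ has a minimum there, so $\|y\|'=y_i'-y_j'$.

If $y$ has coordinates of both signs, then $y_i>0>y_j$. The sum in (2.6) cancels, and $\|y\|'=-d_iy_i+d_jy_j$, which gives (4.7). If all coordinates are non-negative, take $j=0$ and let $y_i$ be a largest coordinate. The sum in (2.6) is then non-negative, so $\|y\|'\le-d_iy_i$. The remaining case is symmetric. □

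**Theorem 4.3:** Let $W$ and $U$ be positive solutions of (2.2), and write $\rho(z)=\rho(W(z),U(z))$. Then

$$\rho(z)\le\rho(0)\exp\left(-\int_0^z\min_id_i\right). \tag{4.8}$$

If $f_i(v)=v^p$ for all $i$, where $p\ge1$, and $\sigma(z):=p\min_ik_i(z)U_i(z)^p$, then

$$\max_i\left|\left(\frac{W_i(z)}{U_i(z)}\right)^p-1\right|\le e^{pG\rho(z)}-1\le\big(e^{pG\rho(0)}-1\big)\exp\left(-\int_0^z\sigma\right). \tag{4.9}$$

**Proof:** Inequality (4.8) follows from Lemmas 2.4 and 4.2. The first inequality in (4.9) follows from $|y_i|\le\rho$. For $f_i(v)=v^p$ and $\rho>0$, (2.5) gives

$$d_i=pk_iU_i^p\int_0^1e^{tpg_iy_i}\,dt\ge\sigma\,\frac{1-e^{-pG\rho}}{pG\rho}. \tag{4.10}$$

By (4.7), the function $u=e^{pG\rho}-1$ therefore satisfies $u'\le-\sigma u$. □

**Remark:** Estimate (4.9) holds for all positive initial values, and neither $n$ nor the $C_i$ appear in it explicitly. Its rate cannot be improved in general. For $n=1$, $C_1=0$ and $W<U$, the function $u=(U/W)^p-1$ satisfies $u'=-\sigma u$ exactly. For (2.1) with $n\ge2$ identical surviving channels, every vector with zero coordinate sum is an eigenvector of the Jacobian matrix at the positive equilibrium, with eigenvalue $-\sigma$. □

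If a channel fades, then $\min_id_i$ may be integrable, and (4.8) does not give convergence. The next lemma covers this case. Rank-dependent weights were used for cut-balanced consensus systems by Hendrickx and Tsitsiklis [15]. Balance over intervals, checked on indicator vectors, was used by Martin and Hendrickx [16]. Those results assume reciprocity in both directions. Here the balance is one-sided and may be only approximate.

**Lemma 4.4:** Consider (2.6) with non-negative, locally integrable coefficients, and put $\delta_i^m=\int_{J_m}d_i\le\Lambda$. Let the numbers $u_i^m$ satisfy $\int_{J_m}w_i\le u_i^m\le\Lambda$. Suppose that for every $\varepsilon>0$ there is $K(\varepsilon)$ such that

$$u_i^m\le K(\varepsilon)\,\delta_i^m+\varepsilon\quad\text{for all } i,m. \tag{4.11}$$

Then for every $\varepsilon>0$ there is $H$, depending only on $\varepsilon,n,\Lambda$ and the function $K$, such that

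$$\sum_{m=0}^{N-1}\sum_iu_i^m\max_{J_m}|y_i|\le(H+\varepsilon N)\,\|y(0)\|\quad\text{for all }N. \tag{4.12}$$

If (4.11) holds with $\varepsilon=0$, then so does (4.12).

**Proof:** *Step 1: a weighted norm.* Put $\eta=e^{-n\Lambda}/(n(1+\Lambda))$ and $c_{n+1}=1$. For $\nu=n,n-1,\ldots,1$, define successively

$$A_\nu=1+n\Lambda+\sum_{\nu<j\le n}c_j,\qquad c_\nu=\max\left\{c_{\nu+1},\ \frac{A_\nu}{\eta}K\!\left(\frac{\varepsilon}{nA_\nu}\right)\right\}. \tag{4.13}$$

Let $\psi(\nu)=c_1+\cdots+c_\nu$ and $\psi(0)=0$. Define

$$\Psi(y)=\int_0^\infty\Big[\psi\big(\#\{i:y_i>t\}\big)+\psi\big(\#\{i:y_i<-t\}\big)\Big]dt.$$

Since the $c_j$ are nonincreasing,

$$\Psi(y)=\max_\pi\sum_ic_{\pi(i)}y_i^++\max_\pi\sum_ic_{\pi(i)}y_i^-,$$

where $\pi$ ranges over the permutations. Hence $\Psi$ is a norm, and $\Psi(y)\le\psi(n)\|y\|$.

Fix a span $J_m$ and omit the superscript $m$. For the solution of (2.6) with $y(m)=v$, put

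$$Q(v)=\Psi(y(m+1))+\sum_iu_i\max_{J_m}|y_i|.$$

Because (2.6) is linear, $Q$ is a seminorm in $v$.

*Step 2: indicator vectors.* Let $v=\mathbf 1_T$, where $T\subseteq\{1,\ldots,n\}$ has $\nu\ge1$ elements. Write $u_T,\delta_T,w_T$ for the corresponding sums over $T$. Use (2.9) with $x_0(m)=0$. All coordinates of $x$ remain in $[0,1]$.

Put $\mu(z)=1-\exp(-\int_m^zw_T)$. The vector that equals $1$ on $T$ and $\mu$ at all other indices, including $0$, is a supersolution of (2.9) with the same initial value as $x$. Therefore, on $J_m$,

$$x_i\le\beta:=\mu(m+1)\quad\text{for } i\notin T\text{ and for } i=0,$$

where $\beta\le u_T$ and $1-\beta\ge e^{-n\Lambda}$. It follows that $|y_i|\le1$ on $T$ and $|y_i|\le\beta$ off $T$. Thus

$$\sum_iu_i\max_{J_m}|y_i|\le(1+n\Lambda)\,u_T. \tag{4.14}$$

Choose $j\in T$ with $\delta_j\ge\delta_T/n$. Since $x_j'\le d_j(\beta-x_j)$,

$$x_j(m+1)\le\zeta:=\beta+(1-\beta)e^{-\delta_j}.$$

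The inequality $1-e^{-\delta}\ge\delta/(1+\delta)$ gives $1-\zeta\ge\eta\,\delta_T$.

At $z=m+1$,

$$\Psi(y)=\int_{x_0}^1\psi\big(\#\{i\ge1:x_i>t\}\big)dt+\int_0^{x_0}\psi\big(\#\{i\ge1:x_i<t\}\big)dt.$$

The integrand is at most $\psi(n)$ for $t<\beta$, at most $\psi(\nu)$ for $\beta<t<\zeta$, and at most $\psi(\nu-1)$ for $t>\zeta$. Hence

$$\Psi(y(m+1))\le\psi(\nu)+\beta\big(\psi(n)-\psi(\nu)\big)-(1-\zeta)c_\nu.$$

Add (4.14), and then use (4.11) with $\varepsilon/(nA_\nu)$ in place of $\varepsilon$. By (4.13),

$$Q(\mathbf 1_T)\le\psi(\nu)+A_\nu u_T-\eta c_\nu\delta_T\le\psi(\nu)+\varepsilon. \tag{4.15}$$

*Step 3: general vectors.* Every $v$ has the representation

$$v=\int_0^{\max v_i^+}\mathbf 1_{\{v>t\}}\,dt-\int_0^{\max v_i^-}\mathbf 1_{\{v<-t\}}\,dt.$$

Since $Q$ is a seminorm, (4.15) gives $Q(v)\le\Psi(v)+\varepsilon\|v\|$. Sum this inequality over $m=0,\ldots,N-1$ with $v=y(m)$, and use $\|y(m)\|\le\|y(0)\|$ from Lemma 4.2. This proves (4.12) with $H=\psi(n)$. The same argument applies to $\varepsilon=0$ when $K(0)$ exists. □

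The general convergence theorem can now be proved.

**Theorem 4.5:** Let $W$ and $U$ be positive solutions of (2.2) whose initial coordinates are at most $M$. For every $\varepsilon>0$ there is a constant $H$ such that

$$\sum_{m=0}^{N-1}\ \max_{z\in J_m}\sum_i|W_i(z)-U_i(z)|\le(H+\varepsilon N)\,\rho(W(0),U(0))\quad\text{for all }N. \tag{4.16}$$

The constant depends only on $\varepsilon,n,M,B,\kappa$, the $g_i$ and the $f_i$. In particular, the mean of $|W_i-U_i|$ over $[0,N]$ tends to zero.

If $f_i'(0)>0$ for all $i$, as for etalon filters, then (4.16) holds with $\varepsilon=0$. In that case $W-U$ is integrable on $[0,\infty)$ and $W(z)-U(z)\to0$.

**Proof:** Put $u_i^m=G\max(1,B^2)\max_{J_m}L_i$. By (2.3), (2.5) and (2.8),

$$\int_{J_m}w_i\le u_i^m,\qquad \max_{J_m}|W_i-U_i|\le u_i^m\max_{J_m}|y_i|.$$

By Fact 2.2, the numbers $u_i^m$ and $\delta_i^m$ are uniformly bounded, and $L_i$ varies by a factor of at most $e^b$ on each span.

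For every $\varepsilon_0>0$ there is $K_0$ such that

$$v\le K_0\,vf_i'(v)+\varepsilon_0\quad\text{for }0\le v\le M',$$

because $f_i'$ has a positive minimum on compact subintervals of $(0,M']$. If $f_i'(0)>0$, then $\varepsilon_0=0$ is allowed. Substituting $v=\xi_i$ and integrating in $t$ gives $k_iL_i\le K_0d_i+\varepsilon_0k_i$. Integration over $J_m$ then gives

$$\max_{J_m}L_i\le e^b\left(\frac{K_0}{\kappa}\,\delta_i^m+\varepsilon_0\right).$$

This verifies (4.11), and Lemma 4.4 yields (4.16). □

On stationary lines the convergence is exponential for every admissible filter, except possibly at the threshold.

**Theorem 4.6:** Suppose that the line is stationary and $r_i\ne0$ for all $i$. Almost surely, the difference of any two positive solutions tends to zero exponentially.

**Proof:** By (4.1), the coordinates outside $I$ of both solutions decay exponentially. This settles the case $I=\emptyset$. Otherwise, the vector $y_I=(y_i)_{i\in I}$ satisfies (2.6) for the channels in $I$, with the additional term $-h(z)$ in each equation, where

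$$h=\sum_{j\notin I}w_jy_j,\qquad |h|\le B\gamma\sum_{j\notin I}|W_j-U_j|.$$

Thus $\int_m^\infty|h|$ decays exponentially in $m$.

Call $J_m$ good if $m$ belongs to the set in Theorem 4.1(ii) for $W$, with $q=1/2$. Since $\rho(W,U)$ is bounded, all $\xi_i$ with $i\in I$ lie in a fixed compact subinterval of $(0,\infty)$ on good spans. By (2.3) and (2.5), there is $c>0$ such that $\int_{J_m}\min_{i\in I}d_i\ge c$ on every good span.

Let $N_m$ be the number of good spans in $[\lfloor m/2\rfloor,m]$. Since the good spans have a density of at least $1/2$, $N_m\ge m/4-o(m)$. Lemma 4.2 and variation of constants give, for $z\in J_m$,

$$\|y_I(z)\|\le e^{-cN_m}\|y(0)\|+\int_{\lfloor m/2\rfloor}^\infty|h|.$$

The right-hand side decays exponentially, and (2.8) completes the proof. □

For periodic lines, such as recirculating loops, the long-distance behavior is determined completely.

**Theorem 4.7:** A periodic line has exactly one solution $W^*$ of period one whose positive coordinates are precisely those in $I$. Every positive solution satisfies $W(z)-W^*(z)\to0$. The convergence is exponential if no $r_i$ vanishes. If $I=\{1,\ldots,n\}$, then $W^*$ is globally asymptotically stable in the open positive orthant.

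**Proof:** Let $P$ be the one-span map, which is continuous on the closed orthant. For a positive solution, the limit set $\Omega$ of the sequence $W(m)$ is nonempty and compact, and $P(\Omega)=\Omega$. By Theorem 4.1(iii), $\Omega$ lies in the face on which exactly the coordinates in $I$ are positive. If $I=\emptyset$, this face is the origin.

Otherwise, the dynamics on this face is (2.2) with fewer channels. By (4.8), (2.3) and Fact 2.2, on any compact subset of the face, $P$ reduces the corresponding distance $\rho$ by a uniform factor smaller than one. Since $P(\Omega)=\Omega$, the set $\Omega$ has diameter zero and is a fixed point. The same contraction shows that the face contains no other fixed point. Convergence between integers follows from continuous dependence on initial values.

If no $r_i$ vanishes, apply Theorem 4.6 to the solutions $W(z)$ and $W(z+1)$, and sum the resulting geometric series. If $I=\{1,\ldots,n\}$, Lyapunov stability follows from (4.8). □

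The result for the original model is a special case.

**Corollary 4.8:** For system (2.1), let $\lambda$ be the unique positive root of

$$\lambda\left(1+C\sum_i\frac{D_i}{s_i}(g_i\lambda-l_i)^+\right)=1.$$

Every positive solution converges to the equilibrium point with coordinates $W_i^*=(D_i/s_i)(g_i\lambda-l_i)^+$. If $\sigma:=\min_i(g_i\lambda-l_i)$ is positive, then for all $z\ge0$,

$$\max_i\left|\frac{W_i(z)}{W_i^*}-1\right|\le\left(e^{G\rho(W(0),W^*)}-1\right)e^{-\sigma z}. \tag{4.17}$$

**Proof:** Every translate of the periodic solution in Theorem 4.7 is a periodic solution with the same positive coordinates. By uniqueness, that solution is constant. Taking limits in (4.1) gives $\lambda=1/(1+C\sum_iW_i^*)$ and $s_iW_i^*/D_i=(g_i\lambda-l_i)^+$. The root is unique because the left-hand side of its equation is strictly increasing. Finally, (4.17) is (4.9) with $p=1$ and $U=W^*$. □

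**Remark:** Estimate (4.17) replaces the local statement in Theorem 4.8 of Ref. [3] by a global one with an explicit rate. □

## 5. Transmission With a Gain Spectrum of Varying Shape

So far, only the shape $(g_1,\ldots,g_n)$ of the saturable gain has been held fixed. Now replace $g_i$ in (2.2) by $g_i\theta_i(z)$, where the $\theta_i$ are positive, bounded and measurable. Put

$$\Theta(z)=\max_i\theta_i(z)-\min_i\theta_i(z),$$

and keep the distance $\rho$ of Definition 2.3. It is first shown that the filters can absorb a limited variation of shape.

**Theorem 5.1:** Let $f_i(v)=v^p$ for all $i$, where $p\ge1$. Then (4.9) holds with $\sigma$ replaced by $\sigma-pG\gamma\Theta$.

**Proof:** Equation (2.6) becomes

$$y_i'=-d_iy_i+\theta_i\big(\varphi(z,W)-\varphi(z,U)\big).$$

The denominators of $\varphi(z,W)$ and $\varphi(z,U)$ are at least one, and their ratio lies between $e^{-G\rho}$ and $e^{G\rho}$. Hence

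$$|\varphi(z,W)-\varphi(z,U)|\le\gamma(1-e^{-G\rho})\le\gamma(1-e^{-pG\rho}).$$

Repeat the proof of Lemma 4.2. If all $y_i$ have the same sign, the gain term still has the favorable sign. Otherwise it contributes at most $\Theta\gamma(1-e^{-pG\rho})$ to $\rho'$. By (4.10),

$$\rho'\le-(\sigma-pG\gamma\Theta)\,\frac{1-e^{-pG\rho}}{pG}.$$

Thus $u=e^{pG\rho}-1$ satisfies $u'\le-(\sigma-pG\gamma\Theta)u$. □

Without a lower bound on the filter strength relative to the gain, even the smallest change of shape can destroy self-equalization.

**Theorem 5.2:** Let $g$ and $h$ be positive vectors in $\mathbb R^n$ that are not proportional. There is a periodic line with the following properties.

(i) The filters are etalon filters. The coefficients $\gamma,k_i,C_i$ are positive constants, and the losses $l_i(z)$ are positive and bounded.

(ii) The gain spectrum is $h$ on the first half of each span and $g$ on the second half.

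(iii) There is a positive periodic solution $U$ such that, for Lebesgue-almost every positive $W(0)$, the difference $W(z)-U(z)$ does not tend to zero.

**Proof:** Number the channels so that $q:=g_1h_2/(g_2h_1)>1$. Let $\tau$ be the continuous function on $[0,\tfrac12]$ that equals $1$ at both endpoints, vanishes on $[\tfrac16,\tfrac13]$, and is linear on the two remaining intervals.

For small $\varepsilon>0$, define a periodic function $U$ as follows. On the first half of the span, $U_1=\varepsilon^{\tau(z)}$. On the second half, $U_2=\varepsilon^{\tau(z-1/2)}$. All coordinates not thereby specified equal $\varepsilon$. Let $\hat g(z)$ be the spectrum in (ii), let $S=\sum_iU_i\le n$, and set

$$\gamma=\varepsilon^{-1/2},\qquad k_i=\varepsilon,\qquad C_i=1,\qquad l_i=\frac{\gamma\hat g_i}{1+S}-\varepsilon U_i-\frac{U_i'}{U_i}.$$

Then $U$ is a solution. Since $|U_i'/U_i|\le6\ln(1/\varepsilon)$, the losses are positive for small $\varepsilon$.

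In the coordinates $\ln W_i$, the variational equation along $U$ is

$$v'=-\varepsilon\,\mathrm{diag}(U)\,v-\frac{\gamma\sum_jU_jv_j}{(1+S)^2}\,\hat g.$$

On the first half of the span it has the form

$$v'=-\alpha(z)\,v_1h+E(z)v,\qquad \alpha=\frac{\gamma U_1}{(1+S)^2},$$

where $E=O(\varepsilon^{1/2})$ uniformly in $z$. Without $E$, its transition matrix from $z_1$ to $z_2\ge z_1$ is

$$\mathrm{Id}-\left(1-e^{-h_1\int_{z_1}^{z_2}\alpha}\right)\frac{he_1^T}{h_1},$$

where $e_i$ denotes the $i$-th coordinate vector. This matrix is bounded uniformly in $\varepsilon$. Moreover, $\int_0^{1/2}\alpha\ge\gamma/(6(1+n)^2)\to\infty$ as $\varepsilon\to0$. By Gronwall's inequality, the full transition matrix over the first half tends to $\Pi_1=\mathrm{Id}-he_1^T/h_1$. Likewise, the one over the second half tends to $\Pi_2=\mathrm{Id}-ge_2^T/g_2$.

The first two coordinates of $\Pi_2\Pi_1v$ are $qv_1-(g_1/g_2)v_2$ and $0$. Hence $\Pi_2\Pi_1$ is block triangular and has the eigenvalue $q>1$. For small $\varepsilon$, the derivative of the one-span map $P$ at its fixed point $U(0)$ therefore has an eigenvalue of modulus greater than one.

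The map $P$ is a smooth local diffeomorphism. By the center-stable manifold theorem [17, Theorem III.7], all points whose forward orbits stay sufficiently close to $U(0)$ lie on a $C^1$ disk of dimension less than $n$. Every initial value attracted to $U$ lies in one of the countably many preimages of this disk under iterates of $P$. Each preimage has measure zero, which proves (iii). □

**Remark:** Proportional spectra can be absorbed into $\gamma$, and Theorem 4.5 then applies. Thus a collection of gain spectra guarantees the merging of solutions on every admissible etalon-filtered line built from it if and only if its members are all proportional. □

## 6. Conclusions

The self-equalization of soliton energies was shown to be a global property that requires neither a uniform line nor strong filters. With a fixed shape of the saturable gain, etalon filters erase the launch conditions on every admissible line. Periodic and stationary random lines have one survival threshold, and convergence is exponential away from it. A varying gain shape is tolerated within an explicit margin, and can cause instability when the filters are weak.

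Two limits of the analysis should be noted. For Gaussian filters on lines that are not stationary and in which channels fade, only convergence in the mean is proved. Also, all results concern the energy model (2.2), not the underlying wave equation.
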